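\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\av}{av}
\newcommand{\lf}{{\bullet}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}[1]{\langle #1\rangle}
\newcommand{\Min}{\textup{\textsc{Minima}}}
\newcommand{\sP}{\#\mathsf{P}}

\title{Counting 1324-avoiders by their left-to-right minima is \#P-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

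\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that it is \(\sP\)-complete to count the \(1324\)-avoiding permutations whose left-to-right minima have given positions and have values in given intervals, even if no interval has more than four elements. We also refine the number of \(1324\)-avoiders of length \(n\) by finitely many local statistics, and show that the resulting numbers cannot be computed in time polynomial in \(n\) unless \(\mathsf{EXP}=\mathsf{NEXP}\). For every other pattern of length four that begins with \(1\), both problems are solvable in polynomial time. The proofs rest on a few operator identities, which show that \(1324\)-avoiders can simulate a queue. The complexity of the unrefined counting sequence remains open.
\end{abstract}

\section{Introduction}

A permutation \(\pi\in\mathfrak S_n\) \emph{avoids} a pattern \(\tau\) if no subsequence of \(\pi\) is order-isomorphic to \(\tau\). Let \(\Av(\tau)\) be the set of all such permutations, including the empty permutation \(\eps\), and let \(\av_n(\tau)\) be the number of them that have length \(n\). An entry of \(\pi\) is a \emph{left-to-right minimum} if all earlier entries are larger. The \emph{direct sum} \(\alpha\oplus\beta\) places \(\beta\) above and to the right of \(\alpha\), and the \emph{skew sum} \(\alpha\ominus\beta\) places it below and to the right.

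\subsection{Counting 1324-avoiders}

Every pattern of length four has the same counting sequence as one of \(1234\), \(1342\) and \(1324\). Gessel \cite{Gessel} solved the first case and B\'ona \cite{Bona} the second. The third is the best-known open problem in the subject \cite{Vatter}. In Wilf's sense \cite{Wilf}, a good solution would be any way of computing \(\av_n(1324)\) in time polynomial in \(n\). A series of exponential algorithms \cite{MR,JN,CG,CGZ} has reached \(n=50\), and Zeilberger has suggested that \(\av_{1000}(1324)\) is out of reach altogether \cite{EV}.

In the absence of a formula, work has gone in two directions. One is to bound the exponential growth rate. Bevan, Brignall, Elvey Price and Pantone \cite{BBEP} placed it between \(10.27\) and \(13.5\), and recent preprints of Norton \cite{Norton} and Brignall \cite{Brignall} give \(10.41\) and \(13.17\). The other is to refine the count by a statistic. Following Claesson, Jel\'inek and Steingr\'imsson \cite{CJS}, Linusson and Verkama \cite{LV} studied the number \(\av_n^k(1324)\) of avoiders with \(k\) inversions and determined it for \(k\le 2n-7\); see \cite{CLUV,Meng} for later developments.

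These results leave open whether \(1324\) is intrinsically harder to count than the other patterns. We show that it is, once the count keeps track of left-to-right minima. Consider the following problem.

\begin{quote}
\(\Min(\tau)\). Given \(n\) in unary, positions \(p_1<\dots<p_k\) and intervals \(I_1,\dots,I_k\subseteq[n]\), count the \(\tau\)-avoiders \(\pi\in\mathfrak S_n\) whose left-to-right minima are exactly at the positions \(p_i\) and satisfy \(\pi_{p_i}\in I_i\).
\end{quote}

\begin{theorem}\label{thm:main}
The problem \(\Min(1324)\) is \(\sP\)-complete under polynomial-time Turing reductions, even when every interval has at most four elements. For each of the five other patterns \(\tau\in\mathfrak S_4\) with \(\tau_1=1\), the problem \(\Min(\tau)\) is solvable in polynomial time.
\end{theorem}

The input in Theorem \ref{thm:main} describes the minima one by one. Our second result needs only a fixed number of statistics. Suppose that the left-to-right minima of \(\pi\in\mathfrak S_n\) have positions \(p_1<\dots<p_k\) and values \(v_1>\dots>v_k\). Put \(v_0=p_{k+1}=n+1\), and record the gaps between the minima in the word
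\[
  \omega(\pi)=\prod_{i=1}^k U^{\,v_{i-1}-v_i-1}\,M\,D^{\,p_{i+1}-p_i-1}.
\]
For instance, \(\omega(3612745)=UUUU\,M\,D\,U\,M\,DDDD\). Add end markers to form \({\vdash}\,\omega(\pi)\,{\dashv}\). The \emph{\(r\)-signature} of \(\pi\) lists how often each word of length at most \(r\) occurs in this marked word as a factor, that is, in consecutive letters. Let \(\av_n(\tau;s)\) be the number of \(\tau\)-avoiders of length \(n\) with \(r\)-signature \(s\). For fixed \(r\), these numbers form a table of size polynomial in \(n\), as do the numbers \(\av_n^k(\tau)\).

\begin{theorem}\label{thm:unary}
There is a constant \(r\) such that, unless \(\mathsf{EXP}=\mathsf{NEXP}\), the numbers \(\av_n(1324;s)\) for \(r\)-signatures \(s\) cannot be computed in time polynomial in \(n\). For the five other patterns \(\tau\in\mathfrak S_4\) with \(\tau_1=1\) and every fixed \(r\), the numbers \(\av_n(\tau;s)\) can be computed in time polynomial in \(n\).
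\end{theorem}

\begin{remark}
The six patterns that begin with \(1\) include \(1234\), \(1342\) and \(1324\), so all three counting sequences are represented in both theorems.
\end{remark}

\subsection{Words and operators}

Write \(\tau=1\oplus\sigma\), and consider the free \(\mathbb Z\)-module with basis \(\Av(\sigma)\). We let \(U\), \(M\) and \(D\) act on it from the right, so that a word is applied in reading order. For \(\rho\in\Av(\sigma)\),
\begin{itemize}
  \item \(\rho\cdot U\) is the sum of all \(\sigma\)-avoiders obtained by inserting a new smallest entry into \(\rho\);
  \item \(\rho\cdot D\) is the pattern obtained by deleting the first entry of \(\rho\), and \(\eps\cdot D=0\);
  \item \(\rho\cdot M=\rho\).
\end{itemize}
If \(W\) is a linear combination of words, \(\val W\) denotes the coefficient of \(\eps\) in \(\eps\cdot W\).

Up to symmetry, these are the push, pop and bypass operations of the \(\mathcal C\)-machines of Albert, Homberger, Pantone, Shar and Vatter \cite{AHPSV}. The next lemma is a form of their correspondence.

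\begin{lemma}\label{lem:words}
If \(w\) is a nonempty word in \(U,M,D\) with no factor \(UD\), then the number of \(\tau\)-avoiders \(\pi\) with \(\omega(\pi)=w\) is \(\val w\).
\end{lemma}

\begin{proof}
Both numbers are zero if \(w\) begins with \(D\), ends with \(U\), or has unequal numbers of the letters \(U\) and \(D\). Exclude these cases, and let \(n\) be the total number of letters \(U\) and \(M\).

Read \(w\) while maintaining a list, initially empty. The letters \(U\) and \(M\) use up the values \(n,n-1,\dots,1\) in this order. A letter \(U\) inserts its value anywhere in the list, and a letter \(M\) outputs its value. A letter \(D\) removes and outputs the first element of the list. A value output by \(M\) is smaller than all earlier outputs. A value output by \(D\) was already in the list at the preceding \(M\), since there is no factor \(UD\), so it is not a left-to-right minimum. Hence every complete execution outputs a permutation \(\pi\) with \(\omega(\pi)=w\). Each such \(\pi\) comes from exactly one execution, namely the one that keeps the list ordered by position in \(\pi\).

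At a letter \(M\), the list consists of the entries above and to the right of the corresponding minimum. At any other time it is a sublist of the list at the previous or the next \(M\). Thus \(\pi\) avoids \(1\oplus\sigma\) if and only if the list avoids \(\sigma\) at all times, and these executions are counted by \(\val w\).
\end{proof}

\subsection{Interpreting the main results}

The list in Lemma \ref{lem:words} is a kind of memory, and the pattern decides what can be recovered from it. Table \ref{tab:memory} shows the three possibilities. Computations with two counters or with one stack can be counted by dynamic programming. A queue, on the other hand, can hold the tape of a Turing machine.

\begin{table}[htb]
\centering
\begin{tabular}{llll}\toprule
Pattern & Counted like & Memory & \(\Min(\tau)\)\\ \midrule
\(1234\), \(1243\) & \(1234\) & two counters & polynomial\\
\(1432\) & \(1234\) & a stack & polynomial\\
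\(1342\), and \(1423\) by symmetry & \(1342\) & a stack & polynomial\\
\(1324\) & \(1324\) & contains a queue & \(\sP\)-complete\\ \bottomrule
\end{tabular}
\caption{The patterns of length four that begin with \(1\).}
\label{tab:memory}
\end{table}

We do not prove that the single sequence \(\av_n(1324)\) is hard to compute. Under the usual complexity assumptions, the theorems say that a polynomial-time method for it could not be adapted to follow the left-to-right minima, not even through finitely many local statistics. For transfer matrices that read \(\omega(\pi)\), we also obtain an unconditional exponential lower bound (Corollary \ref{cor:rank}).

The closest earlier work is that of Garrabrant and Pak \cite{GP}. By simulating two-stack automata modulo \(2\), they showed that some finite set of patterns has no polynomial-time counting algorithm unless \(\mathsf{EXP}={\oplus}\mathsf{EXP}\). Their set is very large and is constructed for the purpose. We follow their general strategy of simulating a machine and letting unwanted terms cancel, but the pattern is now fixed and the machine has to be found inside it. Jel\'inek, Opler and Pek\'arek \cite{JOP} proved hardness for a different problem, that of pattern matching within a class. Commutators of up and down operators are familiar from Stanley's differential posets \cite{Stanley}, and reduction by interpolation goes back to Valiant \cite{Valiant}.

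\subsection{Structure of the paper}

Section \ref{sec:queue} constructs the queue. Section \ref{sec:reduction} uses it to prove the hardness in Theorem \ref{thm:main}, and Section \ref{sec:statistics} does the same for Theorem \ref{thm:unary}. The polynomial-time statements of both theorems are proved in Section \ref{sec:easy}. Section \ref{sec:further} treats some longer patterns and lists open problems.

\section{1324-avoiders simulate a queue}\label{sec:queue}

In this section and the next two, \(\sigma=213\). We write skew sums by juxtaposition, and set
\[
  [\gamma]=1\oplus\gamma \qquad\text{and}\qquad \lf=[\eps].
\]
In a nonempty \(213\)-avoider, the entries to the left of the smallest entry are larger than those to its right. By induction, every \(213\)-avoider is uniquely of the form \([\gamma_1]\cdots[\gamma_m]\) with \(\gamma_i\in\Av(213)\), and every such expression avoids \(213\). We therefore call a \(213\)-avoider a \emph{forest}, and the factors \([\gamma_i]\) its \emph{trees}. The first entry of a tree is its \emph{root}. For example, \(\lf[\lf]\lf=4231\).

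For the same reason, a new smallest entry can be inserted precisely between two trees or at either end. Hence
\begin{equation}\label{eq:UD}
  \varphi\cdot U=\sum_{\varphi=\alpha\beta}\alpha[\beta]
  \qquad\text{and}\qquad
  [\gamma]\eta\cdot D=\gamma\eta,
\end{equation}
where the sum runs over all ways to split \(\varphi\) into two possibly empty forests.

The operator \(D\) acts only at the front of the forest, but the terms of \(U\) reach arbitrarily far into it. We will cancel all terms except one.

\begin{definition}
A forest is \emph{guarded} if its first tree is \(\lf\). Define
\begin{align*}
  P&=UD-DU,\\
  Q&=UUP-PUU=UUUD-UUDU-UDUU+DUUU,
\end{align*}
and let \(L=UP\), \(K=QP\) and \(T=UDP\).
\end{definition}

\begin{theorem}\label{thm:queue}
Let \(\varphi\) be a guarded forest and let \(\eta\) be any forest. Then
\begin{enumerate}
  \item[(a)] \(\varphi\cdot L=\varphi\lf\) and \(\eps\cdot L=\lf\);
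  \item[(b)] \(\varphi\cdot K=\varphi[\lf]\);
  \item[(c)] \(\lf\eta\cdot PD=\eta\) and \([\lf]\eta\cdot PD=0\);
  \item[(d)] \(\lf\varphi\cdot T=\lf\varphi+\varphi\lf\).
\end{enumerate}
\end{theorem}

Thus we can append either of two different trees at the back, and tell them apart at the front. All four parts follow from a formula for the commutator \(P\).

\begin{lemma}\label{lem:P}
For all forests \(\gamma\) and \(\eta\),
\[
  [\gamma]\eta\cdot P=[\gamma]\eta-\sum_{\substack{\gamma=\alpha\beta\\ \beta\ne\eps}}\alpha[\beta\eta].
\]
In particular, \(P\) fixes every guarded forest.
\end{lemma}

\begin{proof}
In \([\gamma]\eta\cdot U\), one term has the new entry in front, and \(D\) takes it back to \([\gamma]\eta\). All other terms begin with \([\gamma]\). So \eqref{eq:UD} gives
\begin{align*}
  [\gamma]\eta\cdot UD&=[\gamma]\eta+\sum_{\eta=\alpha\beta}\gamma\alpha[\beta],\\
  [\gamma]\eta\cdot DU&=\sum_{\substack{\gamma=\alpha\beta\\ \beta\ne\eps}}\alpha[\beta\eta]+\sum_{\eta=\alpha\beta}\gamma\alpha[\beta].
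\end{align*}
Subtracting proves the formula. If \(\gamma=\eps\), the sum in the formula is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:queue}]
(a) Every term of \(\varphi\cdot U\) is guarded except for \([\varphi]\). By Lemma \ref{lem:P},
\[
  \varphi\cdot UP=\sum_{\varphi=\alpha\beta}\alpha[\beta]-\sum_{\substack{\varphi=\alpha\beta\\ \beta\ne\eps}}\alpha[\beta]=\varphi\lf.
\]
Also \(\eps\cdot UP=\lf\cdot P=\lf\).

(b) Let \(z=\varphi\cdot UUP=(\varphi\cdot U)\cdot L\). By (a), the guarded terms of \(\varphi\cdot U\) contribute guarded terms to \(z\). For the remaining term, Lemma \ref{lem:P} gives \([[\varphi]]\cdot P=0\), and hence
\[
  [\varphi]\cdot UP=\bigl([\varphi]\lf+[[\varphi]]\bigr)\cdot P
  =[\varphi]\lf-\sum_{\substack{\varphi=\alpha\beta\\ \beta\ne\eps}}\alpha[\beta\lf].
\]
The summands with \(\alpha\ne\eps\) are guarded. Thus \(z\) is \([\varphi]\lf-[\varphi\lf]\) plus a linear combination of guarded forests. Since \(\varphi\cdot P=\varphi\), we have \(\varphi\cdot K=z\cdot P-z\). The guarded terms cancel in this difference, and Lemma \ref{lem:P} leaves
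\[
  \varphi\cdot K=-\sum_{\substack{\varphi=\alpha\beta\\ \beta\ne\eps}}\alpha[\beta\lf]+\sum_{\varphi=\alpha\beta}\alpha[\beta\lf]=\varphi[\lf].
\]

(c) The forest \(\lf\eta\) is fixed by \(P\). On the other hand, \([\lf]\eta\cdot P=[\lf]\eta-[\lf\eta]\), and \(D\) maps both of these forests to \(\lf\eta\).

(d) By \eqref{eq:UD}, \(\lf\varphi\cdot UD=\lf\varphi+\varphi\cdot U\). Now apply \(P\) and use (a).
\end{proof}

\begin{example}
Take \(\varphi=\lf\). Then \(\varphi\cdot UU\) is the sum of the five \(213\)-avoiders of length three, on which \(P\) acts by
\[
  321\mapsto321,\quad 312\mapsto312,\quad 231\mapsto231-132,\quad 132\mapsto-312,\quad 123\mapsto0.
\]
Therefore \(z=321+231-132\) and \(z\cdot P-z=312=\lf[\lf]\).
\end{example}

\section{The reduction}\label{sec:reduction}

The problem \(\Min(1324)\) is clearly in \(\sP\). An orientation of a graph is \emph{Eulerian} if every vertex has equal indegree and outdegree. We reduce from the following problem.

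\begin{theorem}[Guo and Williams \cite{GW}]\label{thm:GW}
Counting the Eulerian orientations of a planar \(4\)-regular multigraph is \(\sP\)-hard.
\end{theorem}

Call a product of factors \(U\), \(D\), \(P\) and \(Q\) a \emph{program}. In particular \(L\), \(K\) and \(T\) are programs. The hardness in Theorem \ref{thm:main} is an immediate consequence of Theorem \ref{thm:GW} and the next two propositions.

\begin{proposition}\label{prop:graph}
Given a planar \(4\)-regular multigraph, one can construct in polynomial time a program \(W\) such that \(\val W\) is its number of Eulerian orientations.
\end{proposition}

\begin{proposition}\label{prop:interpolate}
Given a program \(W\), one can compute \(\val W\) in polynomial time with an oracle for \(\Min(1324)\), using only intervals with at most four elements.
\end{proposition}

\subsection{From graphs to programs}

We store a bit \(b\) in the \emph{cell}
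\[
  c(b)=\lf^{12+b}\,[\lf]\,\lf^{12},
\]
which has \(26+b\) entries. For a bit string \(x=x_1\dots x_m\), put \(c(x)=c(x_1)\cdots c(x_m)\), and let \(|x|\) be the number of ones in \(x\). By Theorem \ref{thm:queue}, the program \(B=L^{12}KL^{12}\) appends \(c(0)\) to any forest that is guarded or empty.

\begin{lemma}\label{lem:gate}
Let \(1\le p\le4\), \(0\le q\le4\) and \(-2\le d\le2\) be integers. There is a program \(G_{p,q,d}\) such that, for all \(x\in\{0,1\}^p\) and all bit strings \(u\),
\[
  c(xu)\cdot G_{p,q,d}=\sum_{\substack{y\in\{0,1\}^q\\ |y|=|x|+d}}c(uy).
\]
\end{lemma}

\begin{proof}
Let \(t=26p-d-13\), so that \(t\ge11\), and set
\[
  G_{p,q,d}=(TB)^q\;D^{t-7}\,(PD)^6\,D\,(PD)^6\,D^7.
\]
By Theorem \ref{thm:queue}(d), each factor \(TB\) is the sum of two actions. It either appends \(c(0)\), or it removes one \(\lf\) from the front and appends \(c(1)\). The theorem applies each time, because the forest always begins with at least eight trees \(\lf\). So \(c(xu)\cdot(TB)^q\) has one term for each \(y\in\{0,1\}^q\), namely \(c(xuy)\) with its first \(|y|\) entries deleted.

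Fix \(y\) and put \(e=|x|+d-|y|\), so that \(|e|\le6\). What remains of \(c(x)\) has \(26p-d+e\) entries. The root of its last tree \([\lf]\) is followed by \(13\) of them, so this root has position \(t+e\).

The rest of the program deletes the entries at positions \(1,\dots,t+13\), one at a time. It uses \(PD\) at positions \(t\pm1,\dots,t\pm6\) and \(D\) elsewhere. All trees that occur are \(\lf\) or \([\lf]\), so Theorem \ref{thm:queue}(c) applies. If \(e\ne0\), a factor \(PD\) meets the root at position \(t+e\), and the term vanishes. If \(e=0\), every factor \(PD\) meets a tree \(\lf\). Exactly the remains of \(c(x)\) are then deleted, which leaves \(c(uy)\).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:graph}]
Subdivide each edge twice. This gives a simple planar graph with degrees \(2\) and \(4\) and with the same number of Eulerian orientations, where a loop is taken to have two orientations. Compute a plane straight-line drawing \cite{FPP}, and shear it so that the vertices have distinct heights.

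Sweep a horizontal line upwards across the drawing. Encode an orientation of the edges that cross the line as a bit string \(x\), read from left to right, in which \(1\) means directed upwards. We build a program that maintains the vector
\begin{equation}\label{eq:sweep}
  \sum_x N(x)\,c(x).
\end{equation}
Here \(N(x)\) counts the orientations of the edges with an endpoint below the line that agree with \(x\) and are Eulerian at every vertex below the line. At the start this vector is \(\eps\).

Suppose that the next vertex \(v\) has \(p\) edges below it and \(q\) edges above it, and that \(i\) edges pass to its left and \(j\) to its right. Let \(x'\) and \(y\) be the bit strings of the edges below and above \(v\). The indegree of \(v\) is \(|x'|+q-|y|\), so the condition at \(v\) is
\[
  |y|=|x'|+\tfrac{q-p}{2}.
\]
The program \(C=G_{1,1,0}\) moves one cell from the front to the back. If \(p\ge1\), Lemma \ref{lem:gate} therefore shows that
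\[
  C^i\,G_{p,q,(q-p)/2}\,C^j
\]
updates \eqref{eq:sweep} correctly. If \(p=0\), we first insert a bit \(0\) at the location of \(v\) with \(C^iBC^j\), and then apply \(C^i\,G_{1,q,q/2}\,C^j\).

After the last vertex, \eqref{eq:sweep} is \(\eps\) times the number of Eulerian orientations. The length of the program is at most quadratic in the size of the graph.
\end{proof}

\subsection{From programs to permutations}

A program expands into exponentially many words, with signs. The intervals in \(\Min(1324)\) will produce the sum, and interpolation will produce the signs.

\begin{proof}[Proof of Proposition \ref{prop:interpolate}]
All words in the expansion of \(W\) have the same number of letters \(U\) and the same number of letters \(D\). We may assume that these two numbers are equal, since otherwise \(\val W=0\).

Define the \emph{level} of a letter \(M\) in \(\omega(\pi)\) as the number of letters \(U\) before it. If the \(i\)th letter \(M\) has level \(\lambda_i\), then \(v_i=n+1-i-\lambda_i\). The positions of the minima are given by the subword of letters \(M\) and \(D\). We can therefore specify an instance by a word of length \(n\) in \(M\) and \(D\), in which each \(M\) carries an interval of allowed levels. The possible words \(\omega(\pi)\) correspond to the weakly increasing choices of levels.

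Fix an integer \(a\ge1\), and replace the factors of \(W\) by the following blocks.
\[
\begin{array}{cl}\toprule
\text{Factor}&\text{Block}\\ \midrule
U& M_{\{1\}}\\[2pt]
D& M_{\{0\}}\,D\\[2pt]
P& (M_{[0,1]})^{a}\;D\;M_{\{1\}}\\[2pt]
Q& (M_{[0,1]})^{a-1}\,M_{[0,3]}\;D\;(M_{[2,3]})^{a-1}\,M_{\{3\}}\\ \bottomrule
\end{array}
\]
The subscripts are the allowed levels, measured from the level of the last \(M\) of the previous block, or from \(0\) in the first block. The last \(M\) of each block has a fixed level, so the choices in different blocks are independent. The level of the very last \(M\) is the total number of letters \(D\), so its value is \(1\).

We add up the words allowed in each block, recalling that \(M\) acts as the identity. The first two blocks give \(U\) and \(D\). In the third, the minimum just before \(D\) has level \(0\) in one way and level \(1\) in \(a\) ways. This gives
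\[
  P_a=DU+a\,UD.
\]
In the fourth, let \(j\) be the level of the minimum just before \(D\). The earlier levels can be chosen in one way if \(j=0\) and in \(a\) ways otherwise. The later levels can be chosen in one way if \(j=3\) and in \(a\) ways otherwise. This gives
\[
  Q_a=a\,DUUU+a^2\,UDUU+a^2\,UUDU+a\,UUUD.
\]

Let \(W_a\) be obtained from \(W\) by replacing \(P\) and \(Q\) with \(P_a\) and \(Q_a\). By Lemma \ref{lem:words}, the oracle returns \(\val{W_a}\). If \(W\) has \(m\) factors, this is a polynomial in \(a\) of degree at most \(2m\). We recover it from \(a=1,\dots,2m+1\), using instances with \(n=O(m^2)\). Finally, \(P_{-1}=-P\) and \(Q_{-1}=-Q\), so its value at \(a=-1\) is \(\val W\) up to a known sign.
\end{proof}

\section{Enumerating by finitely many statistics}\label{sec:statistics}

We turn to the hardness in Theorem \ref{thm:unary}. The input can no longer contain a program, so the sequence of operations must be controlled by local rules.

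A \emph{queue automaton} is a finite directed multigraph with an initial and a final vertex, in which each edge carries one of four instructions: append \(0\), append \(1\), remove \(0\) or remove \(1\). The instructions act on a bit string, appending at the back and removing at the front. A removal fails unless the string begins with the stated bit. A \emph{run} is a nonempty walk from the initial to the final vertex that takes the empty string to the empty string without failing.

\begin{lemma}\label{lem:instructions}
Encode bit strings as forests by \(0\mapsto\lf\lf\) and \(1\mapsto\lf[\lf]\). Then the operators
\[
  A_0=LL,\qquad A_1=LK,\qquad R_0=DPD,\qquad R_1=D(1-P)DD
\]
carry out the instructions append \(0\), append \(1\), remove \(0\) and remove \(1\), respectively. A failed removal gives the zero vector.
\end{lemma}

\begin{proof}
Every encoded string is guarded or empty, so the claims for \(A_0\) and \(A_1\) follow from parts (a) and (b) of Theorem \ref{thm:queue}. Both \(R_0\) and \(R_1\) annihilate \(\eps\). On any other encoded string, their first factor \(D\) leaves \(\lf\eta\) or \([\lf]\eta\). By part (c), \(PD\) maps these forests to \(\eta\) and \(0\), respectively. Hence \((1-P)DD\) maps them to \(0\) and \(\eta\).
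\end{proof}

\begin{proposition}\label{prop:automaton}
Let \(\mathcal A\) be a queue automaton with one marked edge. There is a constant \(r\) with the following property. Given an oracle for the numbers \(\av_n(1324;s)\) for \(r\)-signatures \(s\), one can compute the number of runs that have at most \(t\) steps and use the marked edge exactly \(m\le t\) times. The computation takes time polynomial in \(t\) and only queries lengths \(n=O(t)\).
\end{proposition}

\begin{proof}
Expand the operator of each edge of \(\mathcal A\) as a sum of words in \(U\) and \(D\) with signs \(\pm1\). Replace the edge by internally disjoint paths, one spelling each of these words. We obtain a directed graph \(\Gamma\) in which every edge \(e\) has a label \(x(e)\in\{U,D\}\). Number its edges \(1,\dots,N\).

A walk \(e_1\dots e_\ell\) from the initial to the final vertex of \(\Gamma\) is the same thing as such a walk in \(\mathcal A\) together with a choice of one word for each step. Its \emph{sign} is the product of the signs of the chosen words. Call it \emph{relevant} if the walk in \(\mathcal A\) has between \(1\) and \(t\) steps and uses the marked edge \(m\) times. Its \emph{code} is the word
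\[
  w=M^{e_1}x(e_1)\,M^{e_2}x(e_2)\cdots M^{e_\ell}x(e_\ell).
\]
The code determines the walk and has no factor \(UD\). By Lemmas \ref{lem:instructions} and \ref{lem:words}, the number of runs we want is
\begin{equation}\label{eq:signed}
  \sum_w\operatorname{sign}(w)\,\val w
  =\sum_w\operatorname{sign}(w)\,\bigl|\{\pi\in\Av(1324):\omega(\pi)=w\}\bigr|,
\end{equation}
where \(w\) ranges over the codes of relevant walks.

A word is a code if and only if the following conditions hold.
\begin{itemize}
  \item It begins with \(M\), it ends with \(U\) or \(D\), and no two adjacent letters both lie in \(\{U,D\}\).
  \item Every maximal factor \(M^e\) has \(e\le N\) and is followed by \(x(e)\).
  \item If \(M^e\) and \(M^{e'}\) are consecutive maximal factors of this kind, then the edge \(e'\) starts where \(e\) ends.
  \item The first edge leaves the initial vertex and the last edge enters the final vertex.
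\end{itemize}
Each condition forbids certain factors of length at most \(r=2N+3\) in \({\vdash}\,w\,{\dashv}\). The \(r\)-signature of \(\pi\) therefore determines whether \(\omega(\pi)\) is a code. It also determines how often each edge of \(\Gamma\) is used, and hence both the sign and the relevance of the walk.

It follows that \eqref{eq:signed} is a linear combination of the numbers \(\av_n(1324;s)\), with coefficients in \(\{-1,0,1\}\) that can be read off from \(s\). Relevant codes have length \(O(t)\), so only polynomially many pairs \((n,s)\) occur.
\end{proof}

\begin{proof}[Proof of the hardness in Theorem \ref{thm:unary}]
We use the standard passage to unary languages \cite{Book}. By padding, there is a \(\mathsf{NEXP}\)-complete language \(\mathcal L\subseteq\{0,1\}^*\) that is accepted in nondeterministic time \(2^{O(\ell)}\) on inputs of length \(\ell\). Let \(S\) be the set of integers whose binary expansion is \(1z\) for some \(z\in\mathcal L\). Then some nondeterministic one-tape Turing machine accepts \(\{1^m:m\in S\}\) in time polynomial in \(m\).

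A queue automaton can simulate this machine. It stores the configuration in a binary block code with an end marker. To perform one step, it removes all symbols and appends them again with a bounded delay, making the required change near the head. This takes time linear in the length of the tape. Let \(\mathcal A\) first write an input \(1^m\) of arbitrary length, passing through the marked edge once per symbol. It then simulates the machine, and if the machine accepts, it empties the queue and moves to the final vertex.

There is thus a polynomial \(f\) such that \(m\in S\) if and only if \(\mathcal A\) has a run with at most \(f(m)\) steps that uses the marked edge \(m\) times. Take \(r\) from Proposition \ref{prop:automaton}. If the numbers \(\av_n(1324;s)\) can be computed in time polynomial in \(n\), then we can decide whether \(m\in S\) in time polynomial in \(m\). This decides \(\mathcal L\) in time \(2^{O(\ell)}\), so \(\mathsf{EXP}=\mathsf{NEXP}\).
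\end{proof}

The queue also gives a lower bound that needs no hypothesis.

\begin{corollary}\label{cor:rank}
Let \(X_U\) and \(X_D\) be \(d\times d\) matrices over a field, and let \(u\) and \(v\) be vectors. Suppose that \(u^{\mathsf T}X_{w_1}\cdots X_{w_j}v=\val{w_1\dots w_j}\) for all words in \(U\) and \(D\) of length at most \(\ell\). Then \(d\ge2^{\lfloor\ell/14\rfloor}\).
\end{corollary}

\begin{proof}
Let \(m=\lfloor\ell/14\rfloor\). By Lemma \ref{lem:instructions}, the numbers \(\val{A_{x_1}\cdots A_{x_m}R_{y_1}\cdots R_{y_m}}\) for \(x,y\in\{0,1\}^m\) form an identity matrix of order \(2^m\). The words in \(A_0\) and \(A_1\) have length at most \(9\), and those in \(R_0\) and \(R_1\) have length at most \(5\). So the hypothesis writes this identity matrix as the product of a \(2^m\times d\) matrix and a \(d\times2^m\) matrix.
\end{proof}

\section{The other five patterns}\label{sec:easy}

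The remaining statements follow from one general result. Its proof is a routine use of generating trees and pushdown automata, in the spirit of \cite{AHPSV}. Bijective descriptions of the corresponding rook placements on Ferrers boards can be found in \cite{BE}. Recall that a finite automaton is \emph{unambiguous} if each word has at most one accepting path.

\begin{proposition}\label{prop:easy}
Let \(\tau\in\{1234,1243,1342,1423,1432\}\). Given \(n\) and an unambiguous finite automaton \(\mathcal F\) over \(\{U,M,D\}\), one can count the \(\tau\)-avoiders \(\pi\in\mathfrak S_n\) for which \(\mathcal F\) accepts \(\omega(\pi)\) in time polynomial in \(n\) and the size of \(\mathcal F\).
\end{proposition}

\begin{proof}
The word \(\omega(\pi^{-1})\) is obtained by reversing \(\omega(\pi)\) and exchanging \(U\) with \(D\). Reversing an automaton preserves unambiguity, and \(1423^{-1}=1342\), so we may omit \(1423\).

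At polynomial cost, we may assume that \(\mathcal F\) accepts only words with no factor \(UD\) in which the letters \(U\) and \(M\) occur \(n\) times in total. By Lemma \ref{lem:words}, we must sum \(\val w\) over the accepted words. In each case we replace the permutation \(\rho\in\Av(\sigma)\) by a simpler summary.

\smallskip
\emph{Two counters.} Let \(\ell\) be the length of the longest decreasing suffix of \(\rho\) if \(\sigma=123\), and of the longest increasing suffix if \(\sigma=132\). A new smallest entry can be inserted with \(j\) entries to its right if and only if \(0\le j\le\ell\). For \(\sigma=132\), the new value of \(\ell\) is \(j+1\). For \(\sigma=123\), it is \(j\) if \(j\ge1\) and \(\ell+1\) if \(j=0\). The letter \(D\) replaces \(\ell\) by \(\min(\ell,|\rho|-1)\). So it suffices to remember \((|\rho|,\ell)\) and the state of \(\mathcal F\). We are then counting walks of length at most \(2n\) in a graph of polynomial size.

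\smallskip
\emph{A stack.} Split \(\rho\) into maximal decreasing runs if \(\sigma=231\), and into maximal increasing runs if \(\sigma=321\). Let their lengths be \((r_1,r_2,\dots)\), where missing terms are read as zero and zeros are discarded. A new smallest entry can be inserted with \(j\) entries to its left if and only if \(0\le j\le r_1\). The new list of lengths is
\[
\begin{array}{ll}
  (j+1,\;r_1-j,\;r_2,\;\dots)&\text{if }\sigma=231,\\
  (j,\;r_1-j+1,\;r_2,\;\dots)&\text{if }\sigma=321\text{ and }j<r_1,\\
  (r_1,\;r_2+1,\;r_3,\;\dots)&\text{if }\sigma=321\text{ and }j=r_1.
\end{array}
\]
The letter \(D\) decreases \(r_1\) by one. Every operation involves only the first two terms, so the list can be kept on a stack.

Together with \(\mathcal F\), this gives a pushdown automaton with polynomially many states and stack symbols. Each of its moves pushes one symbol, pops one symbol or leaves the stack alone. We need to count its accepting computations, which have \(O(n)\) moves and begin and end with an empty stack.

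Let \(c_t(s,s')\) count the computations with \(t\) moves from state \(s\) to state \(s'\) that begin and end with an empty stack. Those whose first move leaves the stack alone are counted by a sum of values of \(c_{t-1}\). Split any other computation at the move that pops the first symbol pushed. These computations are then counted by a sum of polynomially many products of values of \(c_i\) and \(c_{t-2-i}\). Hence all the required numbers can be found in polynomial time.
\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{thm:main} and \ref{thm:unary}]
The conditions in \(\Min(\tau)\) can be checked by a deterministic automaton with \(O(n^2)\) states, which counts the positions and the values used so far. For fixed \(r\), a prescribed \(r\)-signature can be checked by a deterministic automaton that stores the last \(r-1\) letters and the factor counts. It too has polynomially many states. Proposition \ref{prop:easy} applies in both cases.
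\end{proof}

\section{Further directions and conjectures}\label{sec:further}

We close with an extension to longer patterns, and with two problems about weakening the refinement.

\subsection{Longer patterns}

\begin{proposition}
The hardness statement of Theorem \ref{thm:unary} holds for every pattern of the form \(1\oplus\dots\oplus1\oplus1324\).
\end{proposition}

\begin{proof}
Let \(\sigma=1\oplus\sigma'\) with \(\sigma'\) nonempty, and let the operators act on \(\Av(\sigma)\). A new smallest entry can be inserted if and only if the entries to its right avoid \(\sigma'\). The terms of \(\rho\cdot DU\) are therefore exactly those terms of \(\rho\cdot UD\) in which the new entry is not placed first. So \(P=UD-DU\) fixes \(\rho\) if \(\rho\) avoids \(\sigma'\), and annihilates it otherwise. It follows that \(UP\) and \(D\) act on \(\Av(\sigma')\) as the operators \(U\) and \(D\) of the pattern \(\sigma'\).

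Iterating this, we can express the four operators of Lemma \ref{lem:instructions} as signed sums of words. The proofs of Proposition \ref{prop:automaton} and of the hardness in Theorem \ref{thm:unary} then apply unchanged.
\end{proof}

By contrast, the avoiders of \(1\oplus\dots\oplus1\oplus1342\) can be counted in polynomial time \cite{Ulfarsson}.

\begin{question}
For which patterns \(\tau\) is \(\Min(\tau)\) solvable in polynomial time?
\end{question}

\subsection{Weakening the refinement}

The proof of Proposition \ref{prop:interpolate} needs some freedom in the values of the minima in order to form linear combinations of words. We have not found a way to form them within a single word, but we expect the problem to remain hard.

\begin{conjecture}
The problem \(\Min(1324)\) is \(\sP\)-complete when every interval has one element.
\end{conjecture}

The main open problem is to remove the signature from Theorem \ref{thm:unary}. Our argument uses it to select words and to give them signs, and neither is possible for \(\av_n(1324)\) alone. Inversions may be a useful intermediate case, since the formula of Linusson and Verkama \cite{LV} gives a polynomial-time algorithm when \(k\le2n-7\).

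\begin{question}
Would an algorithm that computes all the numbers \(\av_n^k(1324)\) in time polynomial in \(n\) imply that \(\mathsf{EXP}=\mathsf{NEXP}\)?
\end{question}

\end{document}
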